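# A Convex Potential for the Hardness of Fixed Sets and Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anagnostides, Daskalakis, Farina, Golowich, Sandholm, and Zhang recently proved that fixed sets of polynomial size are PPAD-hard to compute at inverse polynomial precision, and deduced hardness for correlated equilibria. We give a short, elementary proof. Their analysis of a Markov chain through resolvents, entropy, and variance is replaced by one convex function, defined by a one-line recursion and checked by one induction.

The new argument works in the maximum norm. As a result, hardness for polytope games at inverse polynomial precision holds already with two players, and without the PCP-for-PPAD conjecture.

## 1 Introduction

In a *correlated equilibrium (CE)* [Aum74], a mediator draws a strategy profile and privately tells each player its own part, and no player gains by disobeying. The incentive constraints are linear in the mediator's distribution. This leads to polynomial-time algorithms for normal-form games, and for many succinct games in which each player has polynomially many actions [PR08]. Whether such algorithms exist for high-dimensional convex strategy sets was a long-standing question.

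Anagnostides et al. [ADF+26a] showed that the problem is PPAD-hard under any prescribed polynomial bound on the support. Their route passes through *fixed sets*, that is, nonempty finite sets $S$ with $S\subseteq\operatorname{conv} f(S)$. The reduction is easy to describe: it runs logarithmically many copies of a hard map side by side, at geometrically decreasing speeds.

Its analysis takes more work. One passes to the resolvents of a Markov chain on $S$, proves that their entropy is monotone, and picks a scale at which the entropy barely changes. Pinsker's inequality and several variance estimates then produce a fixed point. These estimates are Euclidean, which is why the application to polytope games at inverse polynomial precision assumes the PCP-for-PPAD conjecture [BPR16].

### 1.1 Our results

We reprove all four main theorems of [ADF+26a], keeping their numbering. The first is the central one.

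**Main Theorem 1 (Hardness of fixed sets).** *For each $C\ge1$ there is $c>0$ such that it is PPAD-hard to find a $D^{-c}$-fixed set with at most $D^C$ points of a given polynomial-time computable Lipschitz map $[0,1]^D\to[0,1]^D$. The map can be taken to be a clipped affine map with Lipschitz constant $2$.*

The same lemma yields the two results on concave games.

**Main Theorem 2 (Concave games).** *For each $C\ge1$ there is $c>0$ such that it is PPAD-hard to find a $D^{-c}$-CE with support size at most $D^C$ in a two-player concave game with strategy sets $[0,1]^D$ and quadratic utilities.*

**Main Theorem 3 (Query lower bound).** *For each $C\ge1$ there is $c>0$ with the following property. Consider two-player concave games with strategy sets $[0,1]^D$ and utilities quadratic in the player's own strategy. A randomized algorithm that finds a $D^{-c}$-CE with support size at most $D^C$, with probability at least $2/3$, must make $2^{\Omega(D/\log D)}$ utility queries in the worst case.*

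For polytope games we obtain a stronger statement than the original.

**Main Theorem 4 (Polytope games).** *For each $C\ge1$ there is $c>0$ such that it is PPAD-hard to find an $N^{-c}$-CE with support size at most $N^C$ in a two-player multilinear polytope game of encoding length $N$.*

In [ADF+26a], this is proved for a larger constant number of players, conditionally at accuracy $N^{-c}$ and unconditionally at accuracy $2^{-\operatorname{poly}(N)}$. Main Theorem 4 implies both parts.

The only outside results we use are the PPAD-hardness of threshold games and, for Main Theorem 3, the query lower bound for Brouwer fixed points. Both are stated in Section 2.2.

### 1.2 Technical overview

We keep the multi-scale map of [ADF+26a]. A point $z$ consists of $r$ blocks, and the map $g$ moves block $\ell$ along a hard vector field at speed $\lambda^\ell$. A fixed set with $K$ points carries a distribution $\mu$, which gives mass at least $1/K$ to some point $a$. We show that one of the blocks of this particular point solves the hard problem.

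Here is the intuition. Suppose that no block of $a$ is a solution. All points whose slowest block is near that of $a$ then drift in a common direction. The average drift under $\mu$ is almost zero, so a constant fraction of the mass must lie far from $a$ in that block. Since the block is slow, the near and far parts exchange little mass, and the faster blocks must balance within the near part. Repeating this argument removes a constant fraction of the remaining mass at each block. Thus $\mu(a)\le2^{-\Omega(r)}$, which is impossible for a suitable $r=O(\log K)$.

The proof avoids tracking these parts by writing down a certificate. By Jensen's inequality, $g$ cannot noticeably decrease the $\mu$-average of a convex Lipschitz function. We use the function $Q_r$ given by
$$Q_0=1,\qquad Q_\ell=\max\{\,n_\ell,\ \theta\,(Q_{\ell-1}+p_\ell)\,\}.$$
Here $n_\ell$ is the distance from $a$ in block $\ell$, and $p_\ell$ is a distance that decreases along the drift near $a$. Far from $a$, the term $n_\ell$ hides the faster blocks. Near $a$, the decrease of $p_\ell$ offsets part of their growth. Under $g$, the function $Q_r$ rises by at most $\lambda^r$ anywhere, while at $a$ it drops by nearly $\theta^r$. Taking $\lambda$ slightly smaller than $\theta$ gives the bound on $\mu(a)$.

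**The multilinear extension.** Working in the maximum norm lets us start from threshold games, whose vector field is affine. Then $g$ is affine too, so the interaction terms of the imitation game are already bilinear. The Bernstein approximation and the copy players of [ADF+26a] are no longer needed.

### 1.3 Further related work

**Ideas we borrow.** Fixed sets and the multi-scale map are due to [ADF+26a]. Testing a distribution against convex functions, and linking these tests to CE, goes back to [ADF+26b], who proved hardness relative to contraction maps. Imitation games are standard [MT10, Bab16, Rub16]. The polytope in Section 5.2 is essentially the one in [ADF+26a], and rests on Yarotsky's approximation of the square [Yar17]; see also [BHH20]. Bounding a stationary probability by a drift inequality is the classical Foster–Lyapunov method [MT93]. Our contribution is the potential in Lemma 4.1 and the simplifications it allows.

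**Other results on small supports.** Cheval et al. [CHPS26] prove PPAD-completeness for exact CE of extensive-form games under specific quadratic support bounds. Chen et al. [CDF+26] prove hardness for equilibria of normal-form games that are mixtures of few product distributions, using repetition and relative entropy. In the other direction, swap-regret algorithms give approximation schemes at constant precision [DDFG24, PR24].

**PCP-for-PPAD.** A proof of the conjecture has been announced [Ope26]. Nothing below depends on it.

## 2 Preliminaries

Inputs and outputs are rational. Distributions have finite support and are listed explicitly. As in [ADF+26a], the Euclidean norm on $\mathbb R^D$ is normalized, while the inner product is not:
$$\|v\|_2^2=\tfrac1D\langle v,v\rangle,\qquad\text{so that}\qquad \|v\|_\infty\le\sqrt D\,\|v\|_2 .$$
The map $\operatorname{clip}$ sends each coordinate to the nearest point of $[0,1]$. It is the Euclidean projection onto the cube.

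### 2.1 Concave games and correlated equilibria

In a *concave game*, strategy sets are compact and convex, and each utility is concave in the player's own strategy. In a *multilinear polytope game*, strategy sets are polytopes given by lists of rational inequalities. Utilities are given by lists of monomials, each using at most one coordinate per player, to the first power.

A distribution over profiles is an *$\epsilon$-CE* if
$$\mathbb E\,[u_i(\phi(s_i),s_{-i})-u_i(s)]\le\epsilon$$
for each player $i$ and each map $\phi$ from that player's strategy set to itself.

### 2.2 The source problems

**Definition 2.1.** A *field* is a map $F:[0,1]^d\to[-1,1]^d$ that is $1$-Lipschitz in $\|\cdot\|_\infty$. A point $x$ is a *$\delta$-rest point* of $F$ if, for each coordinate $k$,
$$F_k(x)>\delta\ \Rightarrow\ x_k\ge1-\delta\qquad\text{and}\qquad F_k(x)<-\delta\ \Rightarrow\ x_k\le\delta .$$

Our first source of hard fields is the threshold games of Papadimitriou and Peng [PP21].

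**Theorem 2.2** ([DFHM24, Theorem 4.23])**.** *For each constant $\tau<1/6$, the following is PPAD-hard. Given a directed graph on $[d]$ with in- and out-degrees at most two, find $x\in[0,1]^d$ such that, for each vertex $k$,*
$$\sum_{j\to k}x_j<\tfrac12-\tau\ \Rightarrow\ x_k\ge1-\tau\qquad\text{and}\qquad\sum_{j\to k}x_j>\tfrac12+\tau\ \Rightarrow\ x_k\le\tau .$$

The *threshold field* of the graph is $F_k(x)=\frac14-\frac12\sum_{j\to k}x_j$. It is affine, and by the degree bounds it is $1$-Lipschitz in both norms. A $\frac1{16}$-rest point solves the problem with $\tau=\frac18$, so finding one is PPAD-hard. We may assume that $d$ is large by adding isolated vertices.

The second source is the randomized version of the lower bound of [HPV89].

**Theorem 2.3** ([Bab16])**.** *There are constants $L\ge1$ and $\delta_0\in(0,1]$ with the following property. Given oracle access to a map $f:[0,1]^d\to[0,1]^d$ that is $L$-Lipschitz in $\|\cdot\|_\infty$, finding $x$ with $\|f(x)-x\|_\infty\le\delta_0$ with probability at least $2/3$ requires $2^{\Omega(d)}$ queries.*

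Here we use the field $F(x)=(f(x)-x)/(L+1)$ and $\delta=\delta_0/(L+1)$. If $f_k(x)-x_k>\delta_0$, then $F_k(x)>\delta$ and $x_k<1-\delta$, and the opposite sign is symmetric. So every $\delta$-rest point satisfies $\|f(x)-x\|_\infty\le\delta_0$.

## 3 Fixed sets and convex potentials

This section shows that fixed sets and correlated equilibria satisfy a common inequality. Throughout, $g:[0,1]^D\to\mathbb R^D$ is an arbitrary map.

**Definition 3.1** ([ADF+26a])**.** A set $\{z_1,\dots,z_k\}\subseteq[0,1]^D$ is an *$\epsilon$-fixed set* of $G:[0,1]^D\to[0,1]^D$ if some transition matrix $P$ on $[k]$, with a stationary distribution $\mu$, satisfies
$$\mathbb E_{i\sim\mu}\big\|z_i-\mathbb E_{j\sim P(i)}G(z_j)\big\|_2\le\epsilon .$$

We also view $\mu$ as a distribution on the points themselves. The next definition is a variant of the convex expected fixed points of [ADF+26b].

**Definition 3.2.** A *potential* is a convex function $Q:\mathbb R^D\to\mathbb R$ that is $1$-Lipschitz in $\|\cdot\|_\infty$ and satisfies $Q(\operatorname{clip}(w))\le Q(w)$ for all $w$. A distribution $\mu$ on the cube is *$\eta$-balanced* for $g$ if every potential satisfies
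$$\mathbb E_{z\sim\mu}[Q(z)-Q(g(z))]\le\eta .$$

**Lemma 3.3.** *The distribution $\mu$ of an $\epsilon$-fixed set of $G=\operatorname{clip}\circ g$ is $\sqrt D\,\epsilon$-balanced for $g$.*

*Proof.* Let $Q$ be a potential. The Lipschitz bound, followed by Jensen's inequality and the clipping property, gives
$$\mathbb E_{i\sim\mu}Q(z_i)\le\mathbb E_{i\sim\mu}Q\big(\mathbb E_{j\sim P(i)}G(z_j)\big)+\sqrt D\,\epsilon\le\mathbb E_{i\sim\mu}\mathbb E_{j\sim P(i)}Q(g(z_j))+\sqrt D\,\epsilon .$$
By stationarity, $j$ has law $\mu$. ∎

### 3.1 Correlated equilibria and potentials

This subsection is not needed for Main Theorem 1. It treats concave games and polytope games together.

A *$\xi$-lift* of the cube is a set $\mathcal S$ with a map $\pi:\mathcal S\to[0,1]^D$ and a cost $\kappa:\mathcal S\to\mathbb R$ such that:

- $\kappa(s)\ge\|\pi(s)\|_2^2$ for every $s\in\mathcal S$;
- every $x\in[0,1]^D$ equals $\pi(s)$ for some $s$ with $\kappa(s)\le\|x\|_2^2+\xi$.

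In the *imitation game* of $g$ on this lift, both players choose from $\mathcal S$, and
$$u_1=\tfrac2D\langle\pi(s_1),\pi(s_2)\rangle-\kappa(s_1),\qquad u_2=\tfrac2D\langle\pi(s_2),g(\pi(s_1))\rangle-\kappa(s_2).$$

**Lemma 3.4.** *In any $\epsilon$-CE of this game, the law of $\pi(s_1)$ is $2\rho$-balanced for $g$, where $\rho=\sqrt{D(\epsilon+\xi)}$.*

*Proof.* Fix either player. Let $s$ be its recommendation and $x=\pi(s)$. Let $w$ be its target, which is $\pi(s_2)$ for player 1 and $g(\pi(s_1))$ for player 2. Put $v=\mathbb E[w\mid s]$ and $\hat x=\operatorname{clip}(v)$.

Let the player deviate to a preimage of $\hat x$ of cost at most $\|\hat x\|_2^2+\xi$. Conditioned on $s$, it gains at least
$$\tfrac2D\langle\hat x-x,v\rangle+\|x\|_2^2-\|\hat x\|_2^2-\xi=\|x-v\|_2^2-\|\hat x-v\|_2^2-\xi\ \ge\ \|x-\hat x\|_2^2-\xi .$$
The inequality holds because $\hat x$ is the projection of $v$ onto a convex set containing $x$. Hence $\mathbb E\|x-\hat x\|_2^2\le\epsilon+\xi$, and so $\mathbb E\|x-\hat x\|_\infty\le\rho$. For any potential $Q$, it follows that
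$$\mathbb E\,Q(x)\le\mathbb E\,Q(\hat x)+\rho\le\mathbb E\,Q(v)+\rho\le\mathbb E\,Q(w)+\rho .$$
Applying this to player 1 and then to player 2 gives
$$\mathbb E\,Q(\pi(s_1))\le\mathbb E\,Q(\pi(s_2))+\rho\le\mathbb E\,Q(g(\pi(s_1)))+2\rho .\qquad∎$$

## 4 Hardness of computing fixed sets

Let $F$ be a field on $[0,1]^d$, let $\delta\in(0,1]$ be a constant, and let $K\ge2$ be a support bound. Set
$$\theta=\frac\delta5,\qquad\lambda=\frac\theta{1+\theta^2},$$
and let $r$ be the least integer with $(1+\theta^2)^r\ge8K$. Thus $r=O(\log K)$. With $D=dr$, define $g:[0,1]^D\to\mathbb R^D$ block by block:
$$g(z)^{(\ell)}=z^{(\ell)}+\lambda^\ell F(z^{(\ell)}),\qquad \ell=1,\dots,r .$$
Call a point of $[0,1]^D$ *good* if one of its blocks is a $\delta$-rest point of $F$, and *bad* otherwise. We write $\mathbb 1_a(z)$ for the indicator of $z=a$.

**Lemma 4.1.** *For every bad point $a$ there is a potential $Q$ such that*
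$$Q(g(z))\le Q(z)+\lambda^r-\theta^r\,\mathbb 1_a(z)\qquad\text{for all }z\in[0,1]^D .$$

*Proof.* Fix a block $\ell$. Since $a^{(\ell)}$ is not a $\delta$-rest point, there are a coordinate $k$ and an endpoint $e\in\{0,1\}$ such that $|a^{(\ell)}_k-e|>5\theta$ and $F_k(a^{(\ell)})$ points toward $e$ with magnitude more than $5\theta$. Define
$$n_\ell(z)=\|z^{(\ell)}-a^{(\ell)}\|_\infty,\qquad p_\ell(z)=|z^{(\ell)}_k-e| .$$
Both are potentials, since clipping never moves a coordinate away from a point of $[0,1]$. On the cube, both take values in $[0,1]$.

Suppose that $z$ is in the cube and $n_\ell(z)\le4\theta$. Then $p_\ell(z)>\theta$, and $F_k(z^{(\ell)})$ still points toward $e$, with magnitude in $(\theta,1]$. The step taken by $g$ in this coordinate has length at most $\lambda^\ell\le\theta$, so it does not overshoot $e$. Hence
$$n_\ell(z)\le4\theta\quad\Longrightarrow\quad p_\ell(g(z))\le p_\ell(z)-\theta\lambda^\ell . \tag{1}$$

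Now let
$$Q_0=1,\qquad R_\ell=\theta\,(Q_{\ell-1}+p_\ell),\qquad Q_\ell=\max\{n_\ell,R_\ell\}.$$
Since $2\theta\le1$, each $Q_\ell$ is a potential, and $\theta^\ell\le Q_\ell\le1$ on the cube. We prove by induction that every $z$ in the cube satisfies
$$Q_\ell(g(z))\le Q_\ell(z)+\lambda^\ell-\theta^\ell\,\mathbb 1_a(z). \tag{2}$$
This is clear for $\ell=0$. For $\ell\ge1$, we show that both $n_\ell(g(z))$ and $R_\ell(g(z))$ are at most the right side of (2).

- *The term $n_\ell$.* We have $n_\ell(g(z))\le n_\ell(z)+\lambda^\ell$. This suffices, because $n_\ell\le Q_\ell$ everywhere and $n_\ell(a)=0\le Q_\ell(a)-\theta^\ell$.

- *The term $R_\ell$, when $n_\ell(z)\le4\theta$.* The induction hypothesis and (1) give
$$R_\ell(g(z))\le R_\ell(z)+\theta(\lambda^{\ell-1}-\theta\lambda^\ell)-\theta^\ell\,\mathbb 1_a(z).$$
Here $R_\ell\le Q_\ell$, and $\theta(\lambda^{\ell-1}-\theta\lambda^\ell)=\lambda^\ell$ by the choice of $\lambda$.

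- *The term $R_\ell$, when $n_\ell(z)>4\theta$.* In this case $z\ne a$. Since $\|g(z)-z\|_\infty\le1$, both $Q_{\ell-1}$ and $p_\ell$ are at most $2$ at $g(z)$. So $R_\ell(g(z))\le4\theta<n_\ell(z)\le Q_\ell(z)$.

This proves (2), and we take $Q=Q_r$. ∎

**Proposition 4.2.** *If $\mu$ is $\lambda^r$-balanced for $g$ and has at most $K$ support points, then the good points have total mass at least $3/4$.*

*Proof.* Let $a$ be bad. Averaging Lemma 4.1 over $\mu$ gives
$$\theta^r\mu(a)-\lambda^r\le\mathbb E_{z\sim\mu}[Q(z)-Q(g(z))]\le\lambda^r .$$
Thus $\mu(a)\le2(1+\theta^2)^{-r}\le1/(4K)$. Sum over the bad support points. ∎

**Choosing the parameters.** Given $C\ge1$, take $K=d^{3\lceil C\rceil}$. Then $r=O(\log d)$. So there is an integer $b$, depending only on $C$ and $\delta$, such that for all large $d$,
$$d\le D\le d^2,\qquad D^C\le K,\qquad \lambda^r\ge d^{-b}\ge D^{-b}. \tag{3}$$

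*Proof of Main Theorem 1.* Let $F$ be a threshold field, $\delta=\frac1{16}$, and $c=b+1$. The map $G=\operatorname{clip}\circ g$ is clipped affine, is $2$-Lipschitz in both norms, and can be written down in polynomial time.

Let $S$ be a $D^{-c}$-fixed set of $G$ with $|S|\le D^C$. By Lemma 3.3 and (3), its distribution is $\lambda^r$-balanced and has at most $K$ support points. By Proposition 4.2, $S$ contains a good point. Testing every block of every point of $S$ therefore finds a $\frac1{16}$-rest point of $F$, which solves the problem of Theorem 2.2. ∎

**Remark 4.3 (Sampled outputs).** Proposition 4.2 shows that one sample from $\mu$ is good with probability at least $3/4$. The construction runs in time polynomial in $d$ and $\log K$, and $\lambda^r=K^{-O(1)}$. So we also recover the extension in [ADF+26a] to efficiently samplable distributions of superpolynomial support, under randomized reductions.

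**Remark 4.4 (Other norms).** The argument also applies to the Euclidean problem from which [ADF+26a] start. Let $f$ be an $L$-Lipschitz self-map of the cube, in any norm in which the cube has diameter at most $1$. Put $F(x)=f(x)-x$ and $\theta=\delta/(4L+5)$, and call $a$ bad if $\|f(a^{(\ell)})-a^{(\ell)}\|>\delta$ for all $\ell$. Now $g$ maps the cube to itself, so clipping plays no role. Take $n_\ell(z)=\|z^{(\ell)}-a^{(\ell)}\|$ and $p_\ell(z)=\|z^{(\ell)}-f(a^{(\ell)})\|$. Convexity gives
$$p_\ell(g(z))\le(1-\lambda^\ell)\,p_\ell(z)+\lambda^\ell L\,n_\ell(z)\le p_\ell(z)-\lambda^\ell\big(\delta-(L+1)\,n_\ell(z)\big),$$
which implies (1). The induction is unchanged, with the maximum of the block norms in place of $\|\cdot\|_\infty$.

## 5 Hardness of correlated equilibria

We keep $g$, $K$, and $b$ from Section 4, and now set $c=2b+2$.

**Proposition 5.1.** *Let $d$ be large, and consider the imitation game of $g$ on a $D^{-c}$-lift. Every $D^{-c}$-CE with support size at most $K$ contains a profile in which $\pi(s_1)$ is good.*

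*Proof.* For $D\ge8$, we have $2\sqrt{2D^{1-c}}\le D^{-b}\le\lambda^r$. Apply Lemma 3.4 and Proposition 4.2. ∎

### 5.1 Concave games

The cube is a $0$-lift of itself, with $\pi(x)=x$ and $\kappa(x)=\|x\|_2^2$. In the resulting game, each utility is concave and quadratic in the player's own strategy.

*Proof of Main Theorem 2.* Use a threshold field with $\delta=\frac1{16}$. Since $g$ is affine, both utilities are explicit quadratic polynomials. By (3) and Proposition 5.1, testing the blocks in the support of the equilibrium finds a $\frac1{16}$-rest point. ∎

*Proof of Main Theorem 3.* Use the field and the constant $\delta$ obtained from Theorem 2.3. A utility query can be answered with $r$ queries to $f$. By Proposition 5.1, another $Kr$ queries suffice to find a $\delta_0$-fixed point of $f$ among the blocks of a correct output.

An algorithm with $q$ utility queries therefore satisfies $(q+K)r\ge2^{\Omega(d)}$. Since $K$ and $r$ are polynomial in $d$, and $D=O(d\log d)$, we get $q\ge2^{\Omega(D/\log D)}$. Dimensions not of the form $dr$ are reached by adding coordinates that the utilities ignore. ∎

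### 5.2 Multilinear polytope games

It remains to find a lift that is a small polytope with a linear cost. Let
$$W=\big\{w\in[0,1]^{m+1}:\ w_j\le2w_{j-1}\ \text{ and }\ w_j\le2-2w_{j-1}\ \text{ for }j=1,\dots,m\big\},$$
and put $\kappa_0(w)=w_0-\sum_{j=1}^m4^{-j}w_j$.

**Claim 5.2.** *Every $w\in W$ satisfies $\kappa_0(w)\ge w_0^2$. Every $w_0\in[0,1]$ extends to some $w\in W$ with $\kappa_0(w)\le w_0^2+4^{-m}$.*

*Proof.* Let $h(x)=x(1-x)$ and $T(x)=\min\{2x,2-2x\}$. Then $4h(x)=T(x)(2-T(x))$. The function $t(2-t)=t+h(t)$ is increasing on $[0,1]$, and $w_j\le T(w_{j-1})$. Therefore
$$4h(w_{j-1})\ge w_j+h(w_j),$$
with equality when $w_j=T(w_{j-1})$. Multiplying by $4^{-j}$ and summing over $j$ gives
$$\kappa_0(w)\ge w_0^2+4^{-m}h(w_m),$$
with equality when $w_j=T(w_{j-1})$ for all $j$. Both statements follow from $0\le h\le1$. ∎

*Proof of Main Theorem 4.* Use a threshold field with $\delta=\frac1{16}$, and let $m$ be the least integer with $4^{-m}\le D^{-c}$. Take $\mathcal S=W^D$. Let $\pi$ read off the coordinate $w_0$ of each factor, and let $\kappa$ be the average of $\kappa_0$ over the factors. By Claim 5.2, this is a $D^{-c}$-lift.

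Since $\pi$ and $\kappa$ are linear and $g$ is affine, the imitation game is a two-player multilinear polytope game. Its utilities lie in $[-3,4]$. It has $O(Dm)$ variables, inequalities, and monomials, where $m=O(\log d)$, and each coefficient has $O(\log d)$ bits. So $D\le N\le d^3$ for large $d$, even if the inequalities are written densely.

It follows that $N^{-c}\le D^{-c}$ and $N^C\le K$. By Proposition 5.1, an $N^{-c}$-CE with support size at most $N^C$ reveals a $\frac1{16}$-rest point of $F$. ∎

## AI Disclosure

The proofs and the text of this paper were produced by an AI model, Claude.
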